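\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,titlesec,fullpage,hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\RFib}{\mathrm{RFib}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mP}{\mathcal{P}}
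\newcommand{\ot}{\mathbin{\vec{\times}}}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{\textsc{Pasting in Higher Category Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the pasting theorem holds in weak higher categories.
For an acyclic augmented directed complex with unital basis, a class which contains Steiner's loop-free complexes and Forest's torsion-free complexes, we prove that the $(\infty,\infty)$-categorical pasting theorem holds if and only if the complex is locally loop-free.
It follows that the theorem holds for all torsion-free complexes of dimension at most three.
It fails in dimension four: for every $k\geq 3$ we construct a regular, torsion-free pasting diagram whose strict composite is unique and whose space of composites is the sphere $S^{k-2}$.
The proofs rest on a recursive formula for spaces of composites, obtained from oriented pullbacks and free fibrations.
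\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Pasting}
A diagram in a 2-category is usually drawn without saying in which order its cells are to be composed.
Power's pasting theorem \cite{Power} justifies this habit.
In higher dimensions the first difficulty is to say what a diagram is, and there are answers due to Johnson \cite{Johnson}, Street \cite{Street}, Steiner \cite{Steiner} and Hadzihasanovic \cite{Had}.
Forest \cite{Forest} found that the first two need an additional axiom.
He introduced the torsion-free complexes, which include the corrected versions as well as Steiner's complexes, and proved the strict pasting theorem for them: an explicit strict $\infty$-category associated to the diagram is freely generated by the cells of the diagram.

In a weak higher category the composites of a diagram form a space.
To paste with the usual freedom, one needs this space to be contractible.
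Equivalently, the strict $\infty$-category of the diagram should remain freely generated when it is regarded as a weak one.
The \emph{pasting problem} asks for which diagrams this is so.
It has been answered positively under various acyclicity hypotheses, and in particular for regular diagrams of dimension at most three.
We give a necessary and sufficient condition, and show that it is stronger than what the strict theory requires.

\subsection{Loops}
We encode a diagram, following Steiner, by a chain complex $K$ with a basis $B$.
A basis element $a$ has a source $\at{a}^-_j$ and a target $\at{a}^+_j$ in each dimension $j$ up to its own.
For $m\geq1$ let $\Gamma_m$ be the directed graph on the basis elements of dimension at least $m$ which has an arrow $a\to b$ whenever $\at{a}^+_{m-1}$ meets $\at{b}^-_{m-1}$.
The formalisms of Street, Steiner and Forest all exclude cycles of $\Gamma_m$ among the elements of dimension exactly $m$.
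We build this axiom into the word \emph{complex}.
Steiner excludes all cycles.

The condition which governs weak pasting lies in between.
A \emph{partition} of an $m$-cell is a set of basis elements of dimension at least $m$ whose $m$-dimensional sources divide that cell into disjoint blocks.
We call $K$ \emph{locally loop-free} if $\Gamma_m$ has no cycle on any partition of an $m$-cell, for any $m$.

The reason for this condition can be seen informally.
Suppose that three cells rewrite disjoint regions of an $m$-cell.
They can be applied in six orders.
Two orders which differ by a transposition are joined by a path if the two cells in question can be applied at once, and the resulting hexagon is filled if all three can be applied at once.
For this, each region has to be composed to a single cell, and these cells have to be composable with one another.
A cycle of length three allows this for every pair but not for the triple.
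The hexagon is then invisible in a strict category and essential in a weak one.

\subsection{Fibrations}
Our method has a parallel in the theory of fibrations of Gepner and Heine \cite{GH}.
They study a functor of $\infty$-categories by induction over its morphism $\infty$-categories, and they replace pullbacks by oriented pullbacks.
The projections from an oriented pullback are always fibrations, and the free fibration on an object is an oriented pullback whose fibers are the morphism objects.

We consider the functor which compares the weak and the strict realization of a diagram.
We first descend to its morphism categories in the top dimension.
We then pull back to the category of factorizations of a given strict cell.
This category is an iterated oriented pullback, hence fibered over the base, so the base change preserves presentations by generators and relations.
The space of composites is now a fiber of a free fibration.
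We compute it by exhibiting the category of all right fibrations as another oriented pullback.
After the descent, only the 1-dimensional case of the theorems of \cite{GH} is needed, where they go back to \cite{HTT} and \cite{GHN}.

\subsection{Main results}
Let $\nu K$ be the strict $\infty$-category of a complex $K$.
We say that $K$ satisfies the \emph{weak pasting theorem} if, for every $m$, the square
\begin{equation}\label{square}
\begin{tikzcd}
\coprod_{B_m}\partial\bD^m \ar[r]\ar[d] & \nu K_{\leq m-1}\ar[d]\\
\coprod_{B_m}\bD^m \ar[r] & \nu K_{\leq m}
\end{tikzcd}
\end{equation}
is a pushout of weak $\infty$-categories.
It makes no difference whether these are required to be univalent (Proposition \ref{univalent}).

\begin{theorem}[Theorem \ref{main}]
A complex satisfies the weak pasting theorem if and only if it is locally loop-free.
\end{theorem}

For a finite complex this condition can be checked in finitely many steps.
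Forest's axioms amount to the same condition for the partitions with at most two parts of dimension greater than $m$ (Lemma \ref{twoparts}).
In low dimensions, planarity makes up the difference.

\begin{theorem}[Theorem \ref{dimthree}]
Every torsion-free complex of dimension at most three satisfies the weak pasting theorem.
\end{theorem}

This bound is sharp, and the failure in dimension four can occur in any homotopy degree.

\begin{theorem}[Theorem \ref{spheres}, Proposition \ref{regular}]\label{introspheres}
For every $k\geq3$ there is a finite 4-dimensional complex $U_k$ with the following properties:
\begin{enumerate}
\item It is a torsion-free complex, a parity complex, and a molecule in the sense of Hadzihasanovic.
\item The strict 4-category $\nu U_k$ is freely generated by the cells of $U_k$.
\item In the weak 4-category freely generated by the cells of $U_k$, the space of composites of the whole diagram is equivalent to $S^{k-2}$.
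\end{enumerate}
In particular, the weak pasting theorem fails for regular polygraphs and for torsion-free complexes of dimension four.
\end{theorem}

All three results follow from Theorem \ref{recursion}, which writes a space of composites as a finite colimit of products of simpler ones.

\subsection{Relation to other work}
The pasting theorem for $(\infty,2)$-categories is due to Columbus \cite{Columbus} and to Hackney--Ozornova--Riehl--Rovelli \cite{HORR}.
In arbitrary dimension, Loubaton \cite{Loubaton} treats strong Steiner complexes and Campion \cite{Campion} treats loop-free computads.
The theorem is announced in \cite{Campion} for all torsion-free complexes.
Theorem \ref{introspheres} shows that it does not hold in that generality.
The loop-free case, which underlies the construction of the Gray tensor product, is unaffected and follows again from Theorem \ref{main}.

The closest earlier work is that of Chanavat \cite{Chanavat}, who extends Campion's theorem to directed complexes with frame-acyclic molecules, and thereby to the regular polygraphs of Henry \cite{Henry} in dimension at most three.
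Local loop-freeness is an analogue of frame-acyclicity for chain complexes, whose cells need not have round boundary, and the sufficiency half of Theorem \ref{main} overlaps with these results.
Our main contributions are the necessity, the computation of non-contractible spaces of composites, and the negative answer for regular polygraphs in dimension four.
We do not give a criterion for regular polygraphs which violate the acyclicity axiom of a complex.

Cycles of length two are the source of Forest's counterexample to the strict pasting theorem for parity complexes \cite{Forest}, and a related failure of strict freeness for 4-dimensional molecules appears in \cite{Had}.
Our examples use longer cycles, which strict categories do not detect.
The same spheres occur as spaces of directed paths in the boundary of a cube \cite{RZ}.
The device of imposing the Segal condition in one direction at a time is due to Barkan--Steinebrunner \cite{BS}.
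None of the earlier pasting theorems is used in our proofs.

\subsection{Notation and terminology}
As in \cite{GH}, an $n$-category is a weak $(\infty,n)$-category which need not be univalent.
\begin{enumerate}
\item A \emph{category} is a univalent 1-category. We write $\mS$ for the category of spaces and $\mP(\Delta)$ for that of simplicial spaces. We identify a category with its nerve in $\mP(\Delta)$.
\item We write $S$ for the categorical suspension, $\bD^n=S^n(*)$ and $\partial\bD^n=S^n(\emptyset)$.
\item For functors of categories $p:X\to Z$ and $q:Y\to Z$, the oriented pullback $X\ot_Z Y$ is the category of triples $(x,y,p(x)\to q(y))$.
\item We identify a finite set of basis elements with its sum, and call such a chain a \emph{set}.
\item A cycle in a graph is a directed cycle. A space is \emph{acyclic} if it has the integral homology of a point; in particular it is then nonempty.
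\end{enumerate}

\section{Higher categories}

\subsection{Enriched categories}
For a category $\mV$ with finite products, let $\mV\text{-}\Cat$ be the category of not necessarily univalent $\mV$-enriched categories.
We use the following facts on change of enrichment; see \cite{GHaug} and \cite[\S2.1]{GH}.

\begin{proposition}\label{change}
Let $\phi:\mV\to\mV'$ preserve finite products.
\begin{enumerate}
\item There is a functor $\phi_!:\mV\text{-}\Cat\to\mV'\text{-}\Cat$ which keeps the space of objects and applies $\phi$ to the morphism objects. It preserves finite products, and is fully faithful if $\phi$ is.
\item If $\psi$ is right adjoint to $\phi$, then $\psi_!$ is right adjoint to $\phi_!$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{simplicial}
The category $\Fun(\Delta^\op,\mV)\text{-}\Cat$ is the full subcategory of $\Fun(\Delta^\op,\mV\text{-}\Cat)$ on the simplicial objects whose simplicial space of objects is constant.
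\end{lemma}

\begin{proof}
Enriched categories with a fixed space of objects are the algebras over an operad, and an algebra in $\Fun(\Delta^\op,\mV)$ is a simplicial algebra in $\mV$.
Hence the category in question is the pullback of $\Fun(\Delta^\op,\mV\text{-}\Cat)\to\Fun(\Delta^\op,\mS)$ along the diagonal $\mS\to\Fun(\Delta^\op,\mS)$.
The diagonal is fully faithful because $\Delta$ is weakly contractible.
\end{proof}

\subsection{$\infty$-Categories}
We set $0\Cat=\mS$ and $(n+1)\Cat=n\Cat\text{-}\Cat$, and let $\infty\Cat$ be the limit along the core functors $\iota_n$, as in \cite[\S2.2]{GH}.
The inclusions $n\Cat\subset\infty\Cat$ preserve colimits, and the disks detect equivalences.
The strict $n$-categories are the $n$-categories whose spaces of cells are discrete.

The category $1\Cat$ is the full subcategory of Segal spaces in $\mP(\Delta)$.
By \cite{Rezk}, its reflector $L:\mP(\Delta)\to1\Cat$ preserves finite products, and the completion of a Segal space has the same mapping spaces.

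\begin{notation}
We write $\kappa X$ for the completion of $LX$, the category presented by $X\in\mP(\Delta)$.
For $m\geq1$ and $u:\partial\bD^{m-1}\to Z$ we write $Z(u)$ for the iterated morphism object of $Z$ whose objects are the $(m-1)$-cells with boundary $u$.
For $m=1$ this is $Z$ itself.
\end{notation}

\begin{lemma}\label{cores}
The functor $L$ does not change the space of $0$-simplices, and $\iota_{n-1}:n\Cat\to(n-1)\Cat$ preserves colimits.
\end{lemma}

\begin{proof}
Evaluation at $[0]$ has the $0$-coskeleton as a right adjoint, and $0$-coskeleta are Segal spaces.
This proves the first claim and shows that $\iota_0:1\Cat\to\mS$ is a left adjoint.
The second claim follows by iterating Proposition \ref{change}.
\end{proof}

\subsection{Complexes}
We recall Steiner's formalism \cite{Steiner}.
Let $K$ be a nonnegatively graded chain complex of free abelian groups with a graded basis $B$, augmented by sending each element of $B_0$ to $1$.
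Chains are ordered by their coefficients, and $\partial^+x$, $\partial^-x$ are the positive and negative parts of $\partial x=\partial^+x-\partial^-x$.

\begin{definition}
An $m$-cell of the strict $\infty$-category $\nu K$ is a table $x=(x_0^\pm,\dots,x_m^\pm)$ of nonnegative chains with $x_m^-=x_m^+$, such that $x_0^\pm$ have augmentation $1$ and $\partial x_{j+1}^\pm=x_j^+-x_j^-$.
We call $x_m:=x_m^\pm$ the \emph{top chain}.
The composite of $x$ and $y$ along a common boundary $w$ is $x-w+y$.

For $a\in B_n$ put $\at{a}_n^\pm=a$ and $\at{a}_j^\pm=\partial^\pm\at{a}_{j+1}^\pm$ for $j<n$.
The basis is \emph{unital} if all $\at{a}_0^\pm$ have augmentation $1$.
In this case $\at{a}$ is a cell, the \emph{atom} of $a$, and none of its entries vanishes.
\end{definition}

\begin{definition}
For $m\geq1$ let $\Gamma_m$ be the graph on $B_{\geq m}$ with an arrow $a\to b$ if some basis element occurs in both $\at{a}^+_{m-1}$ and $\at{b}^-_{m-1}$.
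\begin{enumerate}
\item We call $K$ a \emph{complex} if its basis is unital and, for every $m\geq1$, the graph $\Gamma_m$ has no cycle on $B_m$.
\item A \emph{partition} of an $m$-cell $x$ is a finite set $z\subset B_{\geq m}$ with $x_m=\sum_{a\in z}\at{a}_m^-$.
\item A complex is \emph{locally loop-free} if, for every $m\geq1$, the graph $\Gamma_m$ has no cycle on any partition of an $m$-cell.
\end{enumerate}
\end{definition}

From now on $K$ is a complex. The argument for the next lemma is standard in Steiner's theory.

\begin{lemma}\label{sets}
Let $x$ be an $m$-cell of $\nu K$. Then $x_m$ is a set. If $m\geq1$, then so is
\[
x_{m-1}^-+\sum_{b\in x_m}\partial^+b\;=\;x_{m-1}^++\sum_{b\in x_m}\partial^-b .
\]
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear.
Write $x_m=b_1+\dots+b_N$, with repetitions if necessary, so that all arrows of $\Gamma_m$ point forwards.
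Put $y_i=x_{m-1}^-+\partial(b_1+\dots+b_i)$.
For $e\in B_{m-1}$, the terms with $e$ in $\partial^+b_i$ precede those with $e$ in $\partial^-b_i$.
So the coefficient of $e$ in $y_i$ first rises to its coefficient in the displayed chain, and then falls to its coefficient in $x_{m-1}^+$.
Hence each $y_i$ is nonnegative, and is the top chain of an $(m-1)$-cell.
By induction each $y_i$ is a set, and therefore so is the displayed chain.
As $\partial^+b_i\neq0$, no $b_i$ is repeated.
\end{proof}

\section{Spaces of composites}

\subsection{Attaching cells}
Let $m\geq1$, let $Z$ be an $(m-1)$-category, and let $(\partial\bD^m\to Z)_{a\in A}$ be a family of functors.
Let $W$ be the $m$-category obtained from $Z$ by attaching an $m$-cell along each of them.

\begin{notation}
Let $\Delta^1_r$ be the set of monotone maps $[r]\to[1]$.
We define a simplicial $(m-1)$-category $T$ by the pushouts
\[
T_r=Z\amalg_{\coprod_A\partial\bD^m}\coprod_A S^{m-1}(\Delta^1_r),
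\]
where $\partial\bD^m=S^{m-1}\{0,1\}$ is included by the two constant maps.
Thus $T_r$ arises from $Z$ by attaching $(m-1)$-cells $(a,i)$, for $a\in A$ and $1\leq i\leq r$, parallel to the source of $a$.
The cell $(a,i)$ corresponds to the map which jumps between $i-1$ and $i$.
\end{notation}

\begin{proposition}\label{attach}
The functor $Z\to\iota_{m-1}W$ is an equivalence, and $W(u)\simeq L(T(u))$ for every $u:\partial\bD^{m-1}\to Z$, naturally in the attaching data.
\end{proposition}

\begin{proof}
Let $\mathcal{E}$ be the result of applying $(-)\text{-}\Cat$ to $\mP(\Delta)$ exactly $m-1$ times.
By Proposition \ref{change} and Lemma \ref{simplicial} there are full inclusions
\[
m\Cat\subset\mathcal{E}\subset\Fun(\Delta^\op,(m-1)\Cat),
\]
and $\mathcal{E}$ consists of the simplicial objects with constant $(m-2)$-core, a condition which is empty for $m=1$.
The first inclusion has a left adjoint, which keeps this core and applies $L$ to the iterated morphism objects.

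Write $N$ for the composite inclusion.
It takes an $(m-1)$-category to a constant simplicial object, and $\bD^m$ to $S^{m-1}(\Delta^1_\bullet)$.
So $T$ is obtained from $NZ$ by attaching copies of $N\bD^m$ along $N\partial\bD^m$, and $\Map(T,NY)\simeq\Map(W,Y)$ for every $m$-category $Y$.
By Lemma \ref{cores} the object $T$ lies in $\mathcal{E}$.
Hence $W$ is its reflection.
Finally, $\iota_{m-1}W=(NW)_0\simeq T_0=Z$ by Lemma \ref{cores}.
\end{proof}

\subsection{Composites of partitions}
Proposition \ref{attach} replaces an $m$-cell by several cells of dimension $m-1$.
To iterate it, we let basis elements stand for cells of lower dimension.

\begin{definition}
An \emph{$m$-family} is a set $A$ with a map to $B_{\geq m}$.
Let $K_m[A]$ be the chain complex which agrees with $K$ below degree $m$, vanishes above it, and has the basis $A$ in degree $m$, with
\[
\partial a=\at{a}_{m-1}^+-\at{a}_{m-1}^- .
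\]
We write $\nu_m[A]=\nu K_m[A]$, and $W_m[A]$ for the $m$-category obtained from $\nu K_{\leq m-1}$ by attaching an $m$-cell along the boundary of the atom of each $a\in A$.
There is a canonical functor $W_m[A]\to\nu_m[A]$.
The \emph{space of composites} $\Comp(f)$ of an $m$-cell $f$ of $\nu_m[A]$ is the fiber over $f$ of
\[
\Map(\bD^m,W_m[A])\to\Map(\bD^m,\nu_m[A]).
\]
We call $K$ \emph{weakly free in dimension $m$} if $W_m[B_m]\to\nu_m[B_m]=\nu K_{\leq m}$ is an equivalence.
\end{definition}

For $m=0$ both sides are the set $A$, and all spaces of composites are contractible.
In general, $K$ is weakly free in dimension $m$ if and only if \eqref{square} is a pushout.
By Proposition \ref{attach} this holds if and only if $\Comp(f)$ is contractible for all $m$-cells $f$ of $\nu K$.

\begin{notation}
Let $m\geq1$. We use the same letter for an $(m-1)$-cell and its top chain.
An $m$-cell of $\nu_m[A]$ is then a pair $(x,z)$, where $x$ is an $(m-1)$-cell of $\nu K$ and $z$ is a nonnegative chain in $A$ with $x+\partial z\geq0$.
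We abbreviate $a^\pm=\at{a}^\pm_{m-1}$, and say that $a$ \emph{produces} the elements of $a^+$ and \emph{consumes} those of $a^-$.

If $I\subset A$ is finite and $\sum_{a\in I}a^-\leq x$, we write $x/I$ for the $(m-1)$-cell of $\nu_{m-1}[B_{m-1}\amalg A]$ which has the same boundary as $x$ and the top chain $x-\sum_{a\in I}a^-+I$.
\end{notation}

\begin{lemma}\label{initial}
Let $m\geq1$ and let $(x,z)$ be an $m$-cell of $\nu_m[A]$.
\begin{enumerate}
\item The chain $z$ is a set which maps bijectively to a partition of an $m$-cell of $\nu K$. Every partition arises in this way. We give $z$ the graph induced from $\Gamma_m$.
\item A subset $I\subset z$ satisfies $x+\partial I\geq0$ if and only if it contains the predecessors of each of its elements. We call such subsets \emph{initial}.
\item For initial subsets $I\subset J$, we have $\sum_{a\in J\setminus I}a^-\leq x+\partial I$ if and only if there is no arrow within $J\setminus I$.
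\end{enumerate}
\end{lemma}

\begin{proof}
Replacing each $a$ by $\at{a}_m^-$ turns $(x,z)$ into an $m$-cell of $\nu K$.
Its top chain is a set by Lemma \ref{sets}, which gives the first claim in (1).
For the second, take $A=B_{\geq m}$.

Since $a^+=\partial^+\at{a}_m^-\leq\sum_{b\in\at{a}_m^-}\partial^+b$, the same lemma shows that
\[
x+\sum_{a\in z}a^+=(x+\partial z)+\sum_{a\in z}a^-
\]
is a set.
Thus an element $e\in B_{m-1}$ has at most one consumer in $z$.
If it has one, then either $e\in x$ and $e$ has no producer, or $e\notin x$ and $e$ has exactly one producer.

The coefficient of $e$ in $x+\partial I$ is therefore negative precisely when its consumer lies in $I$ and it has a producer outside $I$. This proves (2).
If the consumer of $e$ lies in $J\setminus I$, then $e$ is missing from $x+\partial I$ precisely when it has a producer outside $I$, and this producer lies in $J$.
As the sets $a^-$ are disjoint, this proves (3).
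\end{proof}

\subsection{Oriented pullbacks and free fibrations}
We use two results of \cite[\S4.1, \S4.5]{GH}, for categories.
The projections from $X\ot_ZY$ to $X$ and $Y$ are a cartesian and a cocartesian fibration, respectively.
The free cartesian fibration on an object $y\in C$ is $C\ot_C\{y\}\to C$; it is a right fibration with fibers $\Map_C(-,y)$.

\begin{lemma}\label{basechange}
Let $z:x\to y$ be a morphism in a category $C$. Put $C'=C\ot_C\{y\}$, and let
\[
D=\{z\}\ot_{C'}C'
\]
be the category of factorizations of $z$.
For every map of simplicial spaces $X\to C$, the canonical functor $\kappa(X\times_CD)\to\kappa X\times_CD$ is an equivalence.
\end{lemma}

\begin{proof}
The functor $D\to C'\to C$ is the composite of a cocartesian and a cartesian fibration.
Both kinds of fibration are exponentiable \cite{AF}, so pullback along $D\to C$ preserves colimits of categories.
Hence both sides preserve colimits in $X\in\mP(\Delta)_{/C}$.
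They agree on simplices.
\end{proof}

\begin{lemma}\label{cone}
Let $\Lambda$ be a category, and let $F=F'\amalg_\Lambda\Lambda^\triangleleft$ be a pushout of simplicial spaces, with cone point $\bot$.
For every vertex $y$ of $F'$, the canonical map
\[
\colim_{\lambda\in\Lambda^\op}\Map_{\kappa F}(\lambda,y)\to\Map_{\kappa F}(\bot,y)
\]
is an equivalence.
\end{lemma}

\begin{proof}
Right fibrations are classified by presheaves, so
\[
\RFib(\kappa F)\simeq\RFib(\kappa F')\times_{\RFib(\Lambda)}\RFib(\Lambda^\triangleleft).
\]
A presheaf on $\Lambda^\triangleleft$ consists of a presheaf on $\Lambda$, a space, and a map from the colimit of the former to the latter.
Let $c:\RFib(\kappa F')\to\mS$ restrict a presheaf to $\Lambda$ and take its colimit.
Then
\[
\RFib(\kappa F)\simeq\RFib(\kappa F')\ot_\mS\mS,
\]
the oriented pullback of $c$ and the identity.
The first projection has the left adjoint $E\mapsto(E,cE,\mathrm{id})$.
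The free fibration on $y$ corepresents the fiber over $y$.
So this left adjoint takes the free fibration on $y\in\kappa F'$ to the free fibration on $y\in\kappa F$.
The structure map of the latter is therefore an equivalence, and this is the map in the statement.
\end{proof}

\subsection{Composites are computed recursively}
In this subsection $m\geq1$, and $K$ is weakly free in all dimensions below $m$.
Fix an $m$-cell $(x,z)$ of $\nu_m[A]$, and let $u$ be the boundary of $x$.

Let $T$ be the simplicial object of Proposition \ref{attach} for $W_m[A]$.
Since $\nu K_{\leq m-1}\simeq W_{m-1}[B_{m-1}]$, we have
\[
T_r\simeq W_{m-1}[A_r],\qquad A_r:=B_{m-1}\amalg(A\times\{1,\dots,r\}).
\]
The strict 1-category $C=\nu_m[A](u)$ has no isomorphisms other than identities, so it is a category.
By Lemma \ref{initial}, the category of factorizations of $(x,z)$ in $C$ is the poset $D$ of initial subsets of $z$.
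It maps to $C$ by $I\mapsto x+\partial I$.
We define the simplicial space
\[
F(x,z)=T(u)\times_CD .
\]
Its space of vertices is the set of elements of $D$.

\begin{lemma}\label{fibers}
Let $F=F(x,z)$.
\begin{enumerate}
\item For $I\in D$ there is an equivalence $\Map_{\kappa F}(I,z)\simeq\Comp(x+\partial I,z\setminus I)$.
\item The fiber of $F_r\to D_r$ over $I_0\subset\dots\subset I_r$ is empty if there is an arrow within $I_r\setminus I_0$.
Otherwise it is the space of composites of the $(m-1)$-cell of $\nu_{m-1}[A_r]$ with boundary $u$ and top chain
\[
x+\partial I_0-\sum_{a\in I_r\setminus I_0}a^-+\sum_{i=1}^r(I_i\setminus I_{i-1})\times\{i\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By Proposition \ref{attach}, the mapping spaces of $\kappa T(u)$ are the spaces of $m$-cells of $W_m[A]$ with given boundary.
By Lemma \ref{basechange} we have $\kappa F\simeq\kappa T(u)\times_CD$.
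So $\Map_{\kappa F}(I,z)$ is the fiber of such a space over the morphism $(x+\partial I,z\setminus I)$ of $C$.

(2): The $(m-1)$-cells of $(N\nu_m[A])_r$ are the strings $(y;z_1,\dots,z_r)$ of $r$ composable $m$-cells, starting at $y$.
Define a strict functor $j:\nu_{m-1}[A_r]\to(N\nu_m[A])_r$ as the identity below dimension $m-1$.
It sends the cell with top chain $w+\sum_iz_i\times\{i\}$, where $w$ is a chain in $B_{m-1}$, to the string
\[
\Big(w+\sum_i\sum_{a\in z_i}a^-;\;z_1,\dots,z_r\Big).
\]
It is injective on cells, and its image consists of the strings with $\sum_i\sum_{a\in z_i}a^-\leq y$.
The canonical functor $T_r\to(N\nu_m[A])_r$ is the composite of $T_r\to\nu_{m-1}[A_r]$ with $j$, because the target is strict and the two agree on $\nu K_{\leq m-1}$ and on the attached cells.
The claim now follows from Lemma \ref{initial}(3).
\end{proof}

\begin{proposition}\label{relabel}
Let $0\leq l\leq m$ and let $\phi:A\to A'$ be a map of $l$-families over $B$.
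For every $l$-cell $f$ of $\nu_l[A]$, the map $\Comp(f)\to\Comp(\phi f)$ is an equivalence.
\end{proposition}

\begin{proof}
We use induction on $l$. For $l=0$ both spaces are contractible.
Let $l\geq1$ and $f=(x,z)$.
By Lemma \ref{initial}(1), the map $\phi$ is an isomorphism of graphs $z\to\phi z$.
It thus induces a map $F(x,z)\to F(x,\phi z)$ over an isomorphism of posets.
By Lemma \ref{fibers}(2), each map on fibers is either a map of empty spaces or the map of the proposition for the map of $(l-1)$-families $A_r\to A'_r$.
So $F(x,z)\to F(x,\phi z)$ is an equivalence, and we conclude by Lemma \ref{fibers}(1).
\end{proof}

\begin{theorem}\label{recursion}
If $z$ is empty, then $\Comp(x,z)$ is contractible.
Otherwise, let $Q$ be the poset of nonempty sets of elements of $z$ which have no predecessor in $z$.
There is a natural transformation $H\to G$ of functors $Q^\op\to\mS$ whose value at $I$ is the projection
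\[
\Comp(x/I)\times\Comp(x+\partial I,z\setminus I)\to\Comp(x/I),
\]
and there is an equivalence
\[
\Comp(x,z)\simeq\colim_{Q^\op}H .
\]
\end{theorem}

\begin{proof}
Put $F=F(x,z)$.
A simplicial operator $[r']\to[r]$ which preserves the first and the last element acts on $T$ through a map of families $A_r\to A_{r'}$.
By Lemma \ref{fibers}(2) and Proposition \ref{relabel} we obtain:
\begin{itemize}
\item[$(*)$] such operators induce equivalences between the fibers of $F\to D$.
\end{itemize}
In particular, the fiber over a constant chain is contractible.
If $z$ is empty, then $F$ is a point, and the first claim follows from Lemma \ref{fibers}(1).

Let $z$ be nonempty, and let $F'\subset F$ be the part over $D\setminus\{\emptyset\}$.
Let $\Lambda_r\subset F_{r+1}$ be the part over the chains $\emptyset\subset I_0\subset\dots\subset I_r$ with $I_0\neq\emptyset$.
These spaces form a simplicial subspace $\Lambda$ of the slice of $F$ under the vertex $\emptyset$.

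An initial subset has no arrows within it if and only if none of its elements has a predecessor in $z$.
So $\Lambda$ lies over $Q$.
By $(*)$, the last vertex map identifies the fiber of $\Lambda$ over $I_0\subset\dots\subset I_r$ with the fiber over $I_r$, which is $\Comp(x/I_r)$.
Hence $\Lambda\to Q$ is a right fibration. In particular $\Lambda$ is a category. Let $G$ be the classifying functor.

The inclusion of $\Lambda$ in the slice gives a commutative square
\[
\begin{tikzcd}
\Lambda\ar[r]\ar[d] & F'\ar[d]\\
\Lambda^\triangleleft\ar[r] & F .
\end{tikzcd}
\]
In degree $r$, the complement of $\Lambda_r$ in the cone is $\Lambda_{r-1}\amalg\dots\amalg\Lambda_0\amalg *$.
By $(*)$, the $j$-th summand maps by an equivalence to the part of $F_r$ over the chains which begin with exactly $j$ copies of $\emptyset$.
So the square is a pushout.

Lemma \ref{cone} now identifies $\Comp(x,z)\simeq\Map_{\kappa F}(\emptyset,z)$ with the colimit of $\Map_{\kappa F}(-,z)$ over $\Lambda^\op$.
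Let $H$ be the left Kan extension of this diagram along the left fibration $\Lambda^\op\to Q^\op$.
It is computed on fibers, and $G$ is the left Kan extension of the constant point.
The fiber of $\Lambda$ over $I$ maps to $F$ through the vertex $I$.
So on this fiber the diagram is constant with value $\Comp(x+\partial I,z\setminus I)$, which gives the stated description of $H\to G$.
\end{proof}

\section{The pasting theorem and its converse}

\subsection{Locally loop-free complexes can be pasted}

\begin{lemma}\label{empty}
Let $m\geq1$, let $K$ be weakly free below $m$, and let $(x,z)$ be an $m$-cell of $\nu_m[A]$.
If $z$ contains a cycle, then $\Comp(x,z)$ is empty.
\end{lemma}

\begin{proof}
For every $I\in Q$ the cycle is contained in $z\setminus I$.
By induction on the size of $z$, the functor $H$ of Theorem \ref{recursion} takes only empty values.
\end{proof}

\begin{proposition}\label{sufficient}
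Suppose that no partition of a cell of dimension less than $m$ contains a cycle.
Then $K$ is weakly free in all dimensions up to and including $m$, and $\Comp(x,z)$ is contractible for every $m$-cell $(x,z)$ of every $\nu_m[A]$ such that $z$ contains no cycle.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear.
By the inductive hypothesis and Lemma \ref{initial}(1), the complex is weakly free below $m$, and all spaces of composites in dimension $m-1$ are contractible.

We apply Theorem \ref{recursion}, with a second induction on the size of $z$.
If $z$ is nonempty and has no cycle, then $Q$ has a largest element and all values of $H$ are contractible.
So $\Comp(x,z)$ is contractible.
For $A=B_m$ no $z$ contains a cycle, by the definition of a complex.
Hence $K$ is weakly free in dimension $m$.
\end{proof}

\subsection{Cycles obstruct pasting}
A cycle may involve basis elements of dimension much larger than that of the cell which they partition.
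We must show that the obstruction survives as the dimension goes up.
The reason is that each step replaces it, homologically, by a join with a sphere.

\begin{lemma}\label{join}
Let $Q$ be the poset of nonempty subsets of a set $J$ with $k\geq1$ elements, and let $G:Q^\op\to\mS$ be a functor.
If $G(I)$ is acyclic for all $I\neq J$, then $\colim G$ has the homology of the join $S^{k-2}*G(J)$.
If these $G(I)$ are contractible, then $\colim G$ is equivalent to this join.
\end{lemma}

\begin{proof}
Let $Q'=Q\setminus\{J\}$. Its classifying space $|Q'|$ is $S^{k-2}$, where $S^{-1}=\emptyset$.
Since $Q^\op=(Q'^{\op})^\triangleleft$, the colimit is the pushout of
\[
G(J)\leftarrow|Q'|\times G(J)\to\colim_{Q'^{\op}}G .
\]
The map from the right-hand term to $|Q'|$ is a homology equivalence in the first case, and an equivalence in the second.
\end{proof}

\begin{proposition}\label{necessary}
Suppose that $K$ is weakly free in all dimensions up to and including $n$.
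For every $m\leq n$ and every $m$-family $A$ with values in $B_{\leq n}$, all $m$-cells of $\nu_m[A]$ have acyclic spaces of composites.
\end{proposition}

\begin{proof}
We use descending induction on $m$.
For $m=n$, Proposition \ref{relabel} reduces the claim to $A=B_n$, where it holds by hypothesis.

Assume the claim for some $m\geq1$, and let $A$ be the set of basis elements of dimension between $m$ and $n$.
By Proposition \ref{relabel} it suffices to treat the $(m-1)$-cells of $\nu_{m-1}[B_{m-1}\amalg A]$.
Each of these has the form $x/J$, for an $(m-1)$-cell $x$ of $\nu K$ and a finite set $J\subset A$ with $\sum_{a\in J}a^-\leq x$.
We use a second induction on the size $k$ of $J$.
For $k=0$ the space of composites is contractible, by Proposition \ref{relabel} and weak freeness in dimension $m-1$.

Let $k\geq1$.
Then $(x,J)$ is an $m$-cell of $\nu_m[A]$, and by Lemma \ref{initial}(3) there is no arrow within $J$.
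So the poset $Q$ of Theorem \ref{recursion} consists of all nonempty subsets of $J$.
By the first induction, $\Comp(x,J)$ and all $\Comp(x+\partial I,J\setminus I)$ are acyclic.
Hence $\colim H$ is acyclic and $H\to G$ is an objectwise homology equivalence.
It follows that $\colim G$ is acyclic.

By the second induction, $G(I)=\Comp(x/I)$ is acyclic for $I\neq J$.
Lemma \ref{join} shows that $S^{k-2}*\Comp(x/J)$ is acyclic.
Joining with a sphere shifts reduced homology, including the class in degree $-1$ of the empty space.
Therefore $\Comp(x/J)$ is acyclic.
\end{proof}

\begin{theorem}\label{main}
For a complex $K$ the following are equivalent:
\begin{enumerate}
\item The square \eqref{square} is a pushout in $\infty\Cat$ for every $m$.
\item The complex $K$ is locally loop-free.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{sufficient} shows that (2) implies (1).
Assume (1), and let $z$ be a partition of an $m$-cell with source $x$.
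Choose $n\geq m$ which bounds the dimensions of the elements of $z$.
By Proposition \ref{necessary} the space $\Comp(x,z)$ is nonempty.
By Lemma \ref{empty} there is no cycle in $z$.
\end{proof}

\begin{proposition}\label{univalent}
If $K$ is weakly free below $m$, then $W_m[B_m]$ is univalent.
Consequently Theorem \ref{main} also holds for pushouts of univalent $\infty$-categories.
\end{proposition}

\begin{proof}
Composition of $j$-cells along $(j-1)$-cells in $\nu K$ adds the top chains, which are nonnegative.
By descending induction on $j$, every invertible $j$-cell of $\nu K_{\leq m}$ is an identity.
So every invertible cell of $W_m[B_m]$ lies over an identity.
The fiber over an identity $j$-cell is contractible, by Proposition \ref{attach} for $j<m$ and by Theorem \ref{recursion} for $j=m$.
Hence the identities identify the space of $(j-1)$-cells with the space of invertible $j$-cells, which is univalence.
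The last claim follows by induction on $m$, since a pushout which is univalent is also the pushout among univalent $\infty$-categories.
\end{proof}

\section{Torsion-free complexes}

\subsection{Forest's axioms}
Forest \cite{Forest} works with graded sets in which every element has a set of source faces and a set of target faces.
His first three axioms require that these sets be nonempty, that there be no cycle among the elements of any one dimension, and that atoms be cells.
Passing to chains turns such a structure into a complex.
Conversely, Lemma \ref{sets} shows that a complex satisfies these axioms, and that the cells of $\nu K$ are exactly Forest's tables of sets.
His two remaining axioms read as follows.

\begin{definition}
A complex is \emph{torsion-free} if the following hold for every $m$-cell $x$ with $m\geq1$ and all $a,b\in B_{>m}$.
Here paths are taken in the graph on $x_m$.
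\begin{enumerate}
\item If $\at{a}^\epsilon_m\subset x_m$ for a sign $\epsilon$, then no path leaves $\at{a}^\epsilon_m$ and returns to it.
\item If $\at{a}^+_m$ and $\at{b}^-_m$ are disjoint subsets of $x_m$, then there are not both a path from the first to the second and a path from the second to the first.
\end{enumerate}
\end{definition}

\begin{lemma}\label{twoparts}
A complex is torsion-free if and only if, for every $m\geq1$, there is no cycle in any partition of an $m$-cell which has at most two parts of dimension greater than $m$.
\end{lemma}

\begin{proof}
By Lemma \ref{sets}, each element of $B_{m-1}$ has at most one producer and at most one consumer in $x_m$.
Hence the graph on a partition arises from the graph on $x_m$ by contracting each block $\at{a}_m^-$ to a vertex and discarding the arrows within blocks.
Exchanging a block $\at{a}^-_m$ for $\at{a}^+_m$, or conversely, gives another cell and leaves the contracted graph unchanged.

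Suppose that at most two blocks come from elements of $B_{>m}$.
A simple cycle in the contracted graph passes through at least one of them, since $x_m$ has no cycle.
It contradicts (1) if it passes through exactly one, and (2) if it passes through both.
Conversely, a failure of (1) or (2) gives a closed walk, and hence a cycle, in such a contracted graph.
\end{proof}

\subsection{Pasting in dimension three}

\begin{proposition}\label{planar}
In a torsion-free complex, no partition of a 1-cell or of a 2-cell contains a cycle.
\end{proposition}

\begin{proof}
Only finitely many vertices and edges occur in a given cell and its parts.
Number these vertices by integers so that every edge points upwards.
For a non-integer $c\in\mathbb{R}$, the number of edges of a nonnegative 1-chain which cross $c$ is determined by the boundary of the chain.
It follows that $\at{a}_0^-<\at{a}_0^+$ for every $a$ of positive dimension which occurs.
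This settles the case of 1-cells.
Let $J_a$ be the open interval between $\at{a}_0^-$ and $\at{a}_0^+$.
Each of $\at{a}_1^\pm$ has exactly one edge crossing $c$ if $c\in J_a$, and none otherwise.

Let $z$ be a partition of a 2-cell $x$, and consider the elements $b\in x_2$ with $c\in J_b$.
Each consumes one edge crossing $c$ and produces one.
The source of $x$ has at most one such edge, every edge has at most one producer and one consumer, and there are no cycles in $x_2$.
So these elements form a single path $P_c$.
If $a\in z$ and $c\in J_a$, then the block of $a$ meets $P_c$.

For distinct $a,a'\in z$, write $a\prec a'$ if $J_a$ meets $J_{a'}$ and there is a path in $x_2$ from the block of $a$ to the block of $a'$.
Every arrow $a\to a'$ gives $a\prec a'$.
We cannot have both $a\prec a'$ and $a'\prec a$, by Lemma \ref{twoparts} applied to the partition formed by $a$, $a'$ and the remaining elements of $x_2$.

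Suppose that $\prec$ has a cycle, and choose a shortest one. Its length is at least three.
Choose $a$ on it such that the right endpoint $t$ of $J_a$ is minimal, and let $a'\prec a\prec a''$ be its neighbours.
All three intervals contain $c=t-\frac12$, so all three blocks meet $P_c$.
As $\prec$ is antisymmetric, they meet it in the order $a',a,a''$.
Thus $a'\prec a''$, and we have found a shorter cycle.
\end{proof}

\begin{theorem}\label{dimthree}
Every torsion-free complex of dimension at most three satisfies the weak pasting theorem.
\end{theorem}

\begin{proof}
A partition of a 3-cell is contained in $B_3$, so it has no cycle.
By Proposition \ref{planar} the complex is locally loop-free, and Theorem \ref{main} applies.
\end{proof}

\subsection{Spheres of composites in dimension four}
Fix $k\geq3$. The complex $U_k$ consists of a ring of $2k$ faces around a vertex, a layer of 3-cells on each side of this ring, and $k$ cells of dimension four.

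\begin{definition}
The complex $U_k$ has the following basis. Indices $i$ are taken modulo $k$.
\begin{enumerate}
\item[(0)] There are three vertices $0,1,2$.
\item[(1)] There are edges $\lambda_1,\dots,\lambda_k:0\to1$ and $\rho_1,\dots,\rho_k:1\to2$ and $\gamma,\gamma':0\to2$.
\item[(2)] There is a \emph{ring} of faces $p_1,q_1,p_2,q_2,\dots,p_k,q_k$ whose sources and targets are, in this order,
\[
\gamma\Rightarrow\lambda_1+\rho_1,\quad
\lambda_1\Rightarrow\lambda_2,\ \dots,\ \lambda_{k-1}\Rightarrow\lambda_k,\quad
\lambda_k+\rho_k\Rightarrow\gamma',\quad
\rho_{k-1}\Rightarrow\rho_k,\ \dots,\ \rho_1\Rightarrow\rho_2 .
\]
There are further faces $s_i,t_i,q_i'$ with
\[
\partial s_i=\partial(p_i+q_i),\qquad\partial t_i=\partial(q_i+p_{i+1}),\qquad\partial q_i'=\partial q_i .
\]
\item[(3)] There are elements $\xi_i,\eta_i,\xi_i',\eta_i'$ with
\begin{align*}
\partial\xi_i&=p_i+q_i-s_i, & \partial\eta_i&=t_i-q_i-p_{i+1},\\
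\partial\xi_i'&=p_i+q_i'-s_i, & \partial\eta_i'&=t_i-q_i'-p_{i+1}.
\end{align*}
\item[(4)] There are elements $\alpha_i$ with $\partial\alpha_i=\xi_i'+\eta_i'-\xi_i-\eta_i$.
\end{enumerate}
\end{definition}

One checks directly that $\partial\partial=0$, and that
\begin{equation}\label{alpha}
\at{\alpha_i}_2^-=s_i+p_{i+1},\qquad\at{\alpha_i}_2^+=p_i+t_i .
\end{equation}
Call a sum of one, two or three cyclically consecutive members of the ring an \emph{arc}.
The two members which involve $\gamma$ and $\gamma'$ are $k\geq3$ steps apart, so no arc contains both.
The boundary of an arc therefore has one of the forms
\begin{equation}\label{arcs}
\gamma\Rightarrow\lambda_j+\rho_l,\qquad
\lambda_j\Rightarrow\lambda_l\ \ (j<l),\qquad
\rho_j\Rightarrow\rho_l\ \ (j<l),\qquad
\lambda_j+\rho_l\Rightarrow\gamma' .
\end{equation}
We partially order the edges by $\gamma<\lambda_1<\dots<\lambda_k<\gamma'$ and $\gamma<\rho_1<\dots<\rho_k<\gamma'$.

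\begin{lemma}\label{onecycle}
The basis of $U_k$ is unital.
The graphs $\Gamma_1$, $\Gamma_2$ and $\Gamma_4$ have no cycles, and the only simple cycle of $\Gamma_3$ is
\[
\alpha_k\to\alpha_{k-1}\to\dots\to\alpha_1\to\alpha_k .
\]
In particular, $U_k$ is a torsion-free complex.
\end{lemma}

\begin{proof}
For each basis element $a$ of dimension at least two, $\at{a}_1^-\Rightarrow\at{a}_1^+$ is the boundary of an arc.
By \eqref{arcs} the basis is unital and $\at{a}_0^-<\at{a}_0^+$, so $\Gamma_1$ has no cycle.
In each case of \eqref{arcs}, every source edge is strictly below every target edge, so $\Gamma_2$ has no cycle.
The graph $\Gamma_4$ has no arrows.

In $\Gamma_3$ no arrow enters $\xi_i$ or $\xi_i'$, since nothing produces $s_i$.
No arrow leaves $\eta_i$ or $\eta_i'$, since nothing consumes $t_i$.
By \eqref{alpha}, the arrows among the remaining elements are $\alpha_{i+1}\to\alpha_i$.
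Thus $U_k$ is a complex.
Its only cycle needs $k\geq3$ parts of dimension four, so it is torsion-free by Lemma \ref{twoparts}.
\end{proof}

Both $\sum s_i$ and $\sum t_i$ have boundary $\gamma'-\gamma$.
So there is a 3-cell $x_\circ$ between these 2-cells with top chain $\sum(\xi_i+\eta_i)$, and a 4-cell $(x_\circ,\sum\alpha_i)$.
The latter is the composite of the whole diagram.

\begin{theorem}\label{spheres}
The complex $U_k$ is weakly free in dimensions at most three.
For a 4-cell $(x,z)$ of $\nu U_k$, the space $\Comp(x,z)$ is equivalent to $S^{k-2}$ if $z=\{\alpha_1,\dots,\alpha_k\}$, and is contractible otherwise.
Consequently $\nu U_k$ is freely generated by its atoms as a strict 4-category, but not as a weak one.
\end{theorem}

\begin{proof}
By Lemma \ref{onecycle}, Proposition \ref{sufficient} applies with $m=3$.
This gives the first claim.
Together with Lemma \ref{empty}, it shows that $\Comp(x/I)$ is empty if $I$ contains all the $\alpha_i$, and contractible otherwise.

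We apply Theorem \ref{recursion}, in which $Q$ is the poset of all nonempty subsets of $z$.
If $z$ omits some $\alpha_i$, then by induction on its size all values of $H$ are contractible, and so is $\Comp(x,z)$.
If $z$ contains all the $\alpha_i$, then $H(I)$ is contractible for $I\neq z$ and $H(z)$ is empty.
Lemma \ref{join} gives $\Comp(x,z)\simeq S^{k-2}*\emptyset=S^{k-2}$.

By Proposition \ref{change}, the strict pushout in dimension four is obtained from $W_4[B_4]$ by applying $\pi_0$ to its spaces of 4-cells.
All spaces of composites are connected because $k\geq3$, so this pushout is $\nu U_k$.
The weak pushout differs from $\nu U_k$, since $\Comp(x_\circ,\sum\alpha_i)$ is not contractible.
\end{proof}

The failure is already visible in the diagram which classifies the free fibration on the initial vertex.

\begin{corollary}
Let $W=W_4[B_4]$ for the complex $U_k$.
The functor $\Mor_W(0,-)$, from $W$ to the 4-category of 3-categories, does not factor through $\nu U_k$.
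\end{corollary}

\begin{proof}
The induced functor $\Mor_W(0,2)\to\Fun(\Mor_W(0,0),\Mor_W(0,2))$ has evaluation at the identity as a retraction.
A factorization would therefore make $\Mor_W(0,2)$ a retract of the strict 3-category $\Mor_{\nu U_k}(0,2)$.
But $S^{k-2}$ is a component of its space of 3-cells.
\end{proof}

\subsection{The examples are regular}
It remains to place $U_k$ in the other formalisms.
We regard its basis as an oriented graded poset, in which the input and output faces of $a$ are the elements of $\partial^-a$ and $\partial^+a$, and we write $\cl$ for downward closure.

A molecule $V$ is \emph{round} if $\partial_j^-V\cap\partial_j^+V=\partial_{j-1}^-V\cup\partial_{j-1}^+V$ for all $j<\dim V$.
\emph{Molecules} are generated from the point by pasting along matching boundaries, and by adjoining a top cell between two round molecules of the same dimension with the same boundary \cite{Had}.
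We use the operation of pasting at a submolecule from \cite[\S7.1]{Had}: if the input $j$-boundary of a molecule $V$ is glued to a submolecule of the output $j$-boundary of a molecule $V'$, then the result is a molecule with $V$ and $V'$ as submolecules.

\begin{proposition}\label{regular}
The complex $U_k$ satisfies Street's axioms for a parity complex, and its basis is a molecule.
In particular, every basis element has a round source and a round target.
\end{proposition}

\begin{proof}
Street's axioms 1, 2 and 3(a) in \cite{Street} hold in every complex, by $\partial\partial=0$, Lemma \ref{sets} and the absence of cycles.
Axiom 3(b) asks that no path, among the basis elements of one dimension, lead from $\partial^-a$ to $\partial^+a$ or back.
For $a$ of dimension two this is immediate from \eqref{arcs}.
For $a$ of dimension three, such a path would join a face parallel to an arc and a face parallel to one of its members.
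Then a target edge of one would be at most a source edge of the other, which does not happen in any case of \eqref{arcs}.
For $a=\alpha_i$, note that paths of 3-dimensional elements have length at most one, and that there is no arrow $\xi_i\to\eta_i'$ or $\xi_i'\to\eta_i$.

We turn to the second claim.
By \eqref{arcs}, the source and the target of each face are paths which meet only in their endpoints.
The closure of a 2-cell of $\nu U_k$ is a molecule: paste its faces one at a time, in an order which increases along $\Gamma_2$.
By Lemma \ref{sets} no edge is created twice, and the vertex $1$ is created at most once.
Suppose that two of these faces together have the boundary of an arc.
Contracting them creates no cycle, by the order on the edges, so they can be pasted consecutively.
Hence their closure is a submolecule, and it is round by \eqref{arcs}.
It follows that the closures of $\xi_i,\eta_i,\xi_i',\eta_i'$ are molecules.

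The poset $V_i=\cl\{\xi_i,\eta_i\}$ is obtained from $\cl\{s_i,p_{i+1}\}$ by pasting $\xi_i$ and then $\eta_i$, so it is a molecule.
Its input and output boundaries are $\cl\{s_i,p_{i+1}\}$ and $\cl\{p_i,t_i\}$.
Each consists of two faces, one interior edge, and the boundary of the arc $p_i+q_i+p_{i+1}$.
The four faces are distinct, and so are the two interior edges.
Hence $V_i$ is round.
The same holds for $V_i'=\cl\{\xi_i',\eta_i'\}$, and $V_i\cap V_i'$ is their common boundary.
So $\cl\{\alpha_i\}$ is a molecule.

Let $V$ be the union of the $V_i$, and fix $i$.
Starting from $\cl\{s_1,\dots,s_k\}$, we obtain $V$ by pasting the $\xi_j$ with $j\neq i$, then $V_i$, and then the $\eta_j$ with $j\neq i$.
Each step glues along one face or along two faces with the boundary of an arc, and adds only new elements otherwise.
So $V$ is a molecule with $V_i$ as a submolecule.
Finally we paste $\alpha_1,\dots,\alpha_k$ onto $V$ in turn.
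At every stage the output boundary is isomorphic to $V$, by the map which removes primes, so the next $V_i$ is a submolecule of it.
The result is the whole basis of $U_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} D.~Ayala and J.~Francis, \emph{Fibrations of $\infty$-categories}, Higher Structures 4 (2020).

\bibitem{BS} S.~Barkan and J.~Steinebrunner, \emph{Segalification and the Boardman--Vogt tensor product}, arXiv:2301.08650.

\bibitem{Campion} T.~Campion, \emph{An $(\infty,n)$-categorical pasting theorem}, arXiv:2311.00200 (2023).

\bibitem{Chanavat} C.~Chanavat, \emph{A strengthened $(\infty,n)$-categorical pasting theorem}, preprint (2026).

\bibitem{Columbus} T.~Columbus, \emph{2-Categorical aspects of quasi-categories}, PhD thesis, Karlsruhe (2017).

\bibitem{Forest} S.~Forest, \emph{Unifying notions of pasting diagrams}, Higher Structures 6 (2022).

\bibitem{GHaug} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

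\bibitem{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. 22 (2017).

\bibitem{GH} D.~Gepner and H.~Heine, \emph{Fibrations in oriented category theory}, arXiv:2607.18418.

\bibitem{HORR} P.~Hackney, V.~Ozornova, E.~Riehl and M.~Rovelli, \emph{An $(\infty,2)$-categorical pasting theorem}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem{Had} A.~Hadzihasanovic, \emph{Combinatorics of higher-categorical diagrams}, arXiv:2404.07273.

\bibitem{Henry} S.~Henry, \emph{Regular polygraphs and the Simpson conjecture}, arXiv:1807.02627.

\bibitem{Johnson} M.~Johnson, \emph{The combinatorics of $n$-categorical pasting}, J. Pure Appl. Algebra 62 (1989).

\bibitem{Loubaton} F.~Loubaton, \emph{Theory and models of $(\infty,\omega)$-categories}, arXiv:2307.11931.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press (2009).

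\bibitem{Power} A.~J.~Power, \emph{A 2-categorical pasting theorem}, J. Algebra 129 (1990).

\bibitem{RZ} M.~Raussen and K.~Ziemia\'nski, \emph{Homology of spaces of directed paths on Euclidean cubical complexes}, J. Homotopy Relat. Struct. 9 (2014).

\bibitem{Rezk} C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{Steiner} R.~Steiner, \emph{Omega-categories and chain complexes}, Homology Homotopy Appl. 6 (2004).

\bibitem{Street} R.~Street, \emph{Parity complexes}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 32 (1991).

\end{thebibliography}

\end{document}
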